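# Quillen complexes of finite groups of Lie type in non-defining characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Quillen complex of a finite classical group at an odd non-defining prime is shown to be Cohen–Macaulay, for every $q$ at linear primes and for all large $q$ at unitary primes. For large $q$ the same holds for the untwisted and Steinberg exceptional groups at good primes, with seven cases of small rank left open.

## 1. Introduction

Much of the $\ell$-local structure of a finite group $G$ is recorded by its Quillen complex $\mathcal A(G)$, the poset of non-trivial elementary abelian $\ell$-subgroups. For a group of Lie type in characteristic $\ell$ this is homotopy equivalent to the building, and so to a wedge of spheres [Qu]. In non-defining characteristic it is expected that, generically, $\mathcal A(G)$ is again a wedge of spheres of high dimension; see [Gr, §1.5].

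Let $d$ be the order of $q$ modulo $\ell$. Quillen proved that $\mathcal A(\mathrm{GL}_n(q))$ is Cohen–Macaulay when $d=1$ [Qu]. Following Aschbacher's study of simple connectivity [As], Das showed that in $\ell$-rank at least three the complex is simply connected for $\mathrm{GL}_n(q)$, and for $\mathrm{Sp}_{2n}(q)$ with $d$ odd [Da]. Rossi identified its homotopy type, at suitable primes, with that of the poset of proper $d$-split Levi subgroups [Ro]. For $d=1$ the required sphericity is available from [vH, PSW]. For $d=2$ the closest results concern Phan geometries of classical type [DGM, GW] and unitary frames [PW]. For $d\geq3$ no general sphericity theorem appears to be known.

The main result confirms the expectation, for large $q$, in all classical types and whenever the $\ell$-rank is at least five:

**Theorem 1.1.** *For every $n$ there is an integer $q_0(n)$ with the following property. Let $\mathbf G$ be simple and simply connected of rank $n$, let $F$ be a Frobenius endomorphism defining an $\mathbb F_q$-structure with $q\geq q_0(n)$, and set $G=\mathbf G^F$. Let $\ell\nmid q\,|Z(G)|$ be an odd prime which is good for $\mathbf G$, with $\ell>3$ in type ${}^3D_4$. Assume that $(G,d)$ is none of*
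$$(E_6,3),\ ({}^2E_6,6),\ (E_7,3),\ (E_7,6),\ (E_8,3),\ (E_8,4),\ (E_8,6).$$
*If $r$ is the $\ell$-rank of $G$, then $\mathcal A(G)$ is Cohen–Macaulay of dimension $r-1$. In particular, it is homotopy equivalent to a wedge of $(r-1)$-spheres.*

The classical case follows from a more precise statement.

**Theorem 1.2.** *Let $\ell\nmid q$ be an odd prime.*

*(a) For every $q$, the complex $\mathcal A(G)$ is Cohen–Macaulay if $G$ is $\mathrm{GL}_n(q)$, a symplectic or orthogonal group with $d$ odd, or $\mathrm{GU}_n(q)$ with $d\not\equiv2 \pmod 4$.*

*(b) In the remaining symplectic, orthogonal and unitary cases, $\mathcal A(G)$ is Cohen–Macaulay once $q$ exceeds a bound depending only on the dimension of the natural module.*

Part (a) contains the theorems of Das quoted above, and part (b) extends them to the other primes for large $q$. Some bound on $q$ is necessary in (b). The number of spheres is given by Proposition 3.2.

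The argument at unitary primes has a loose parallel in Brough's work on normalisers of $d$-split Levi subgroups [Br]. There these subgroups are labelled by a fixed part and a partition into blocks. Their normalisers are then controlled by elements which are built once, in the centraliser of a Sylow twist, and fitted to every partition. Here a single element $z$ of order $\ell$ adapted to all blocks is used to build highly connected complexes. The compatibility of these complexes across partitions kills the last homotopy group, which an induction on blocks alone does not reach.

Section 2 collects the topological tools, and Section 3 labels the centralisers in classical groups. Linear and unitary primes are treated in Sections 4 and 5. Section 6 deals with exceptional types and completes the proof of Theorem 1.1.

## 2. Preliminary results

### 2.1. Posets and Quillen complexes

A space is $(-1)$-connected if it is non-empty, and $m$-connectedness is no condition for $m\leq-2$. A map is $m$-connected if it is bijective on $\pi_i$ for $i<m$ and surjective on $\pi_m$. Simplicial complexes are identified with their posets of non-empty simplices. The following facts are standard [Bj1, Bj2, Wa].

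* **(P1)** The join of an $(a-2)$-connected and a $(b-2)$-connected complex is $(a+b-2)$-connected. If $P,P'$ have least elements, then $(P\times P')\setminus\{0\}$ is homeomorphic to $(P\setminus\{0\})*(P'\setminus\{0\})$.
* **(P2)** If two bounded posets, each with at least two elements, have $(a-3)$- and $(b-3)$-connected proper parts, then the proper part of their product is $(a+b-3)$-connected.
* **(P3)** In a finite building, the subcomplex spanned by $k$ types of vertices is $(k-2)$-connected.

Say that $G$ has **CM$(r)$** if, for every elementary abelian $\ell$-subgroup $E$ including $E=1$, the poset $\mathcal A(G)_{>E}$ has dimension $r-\operatorname{rk}E-1$ and is $(r-\operatorname{rk}E-2)$-connected. This is equivalent to $\mathcal A(G)$ being Cohen–Macaulay of dimension $r-1$ in the homotopy sense [Qu, §10].

As $\mathcal A(G)_{>E}=\mathcal A(\mathrm C_G(E))_{>E}$, the condition at $E$ holds if $\mathrm C_G(E)$ has CM$(r)$. The poset $\mathcal A(G)_{>E}$ is contractible if $\mathrm C_G(E)$ has a central elementary abelian $\ell$-subgroup properly containing $E$. Three results from [Qu, §§10–12] are used.

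* **(Q1)** If $G_i$ has CM$(r_i)$, then $G_1\times G_2$ has CM$(r_1+r_2)$.
* **(Q2)** If $R\lhd G$ is a solvable $\ell'$-group and $G/R$ has CM$(r)$, then so does $G$.
* **(Q3)** If $\ell\mid q-1$, then $\mathrm{GL}_n(q)$ has CM$(n)$.

**Lemma 2.1.** *Let $D$ be a finite simplicial complex and $X$ a finite poset. To each simplex $\sigma$ assign a subposet $X_\sigma\subseteq X$, with $X_\tau\subseteq X_\sigma$ whenever $\sigma\subseteq\tau$. Give $\mathcal E=\{(\sigma,x)\mid x\in X_\sigma\}$ the product order.*

*(a) If every $X_\sigma$ is $m$-connected, then $\mathcal E\to D$ is $(m+1)$-connected.*

*(b) If every $X_\sigma$ is a lower ideal and every $D^x=\{\sigma\mid x\in X_\sigma\}$ is $m$-connected, then $\mathcal E\to X$ is $(m+1)$-connected.*

*Proof.* The preimage of $\{\tau\mid\tau\supseteq\sigma\}$ deformation retracts to $\{\sigma\}\times X_\sigma$ via $(\tau,x)\mapsto(\sigma,x)$. In (b), the preimage of $X_{\geq x}$ similarly retracts to $D^x$. A poset map with $m$-connected fibres is $(m+1)$-connected [Ba, Theorem 1.2]. ∎

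Unless stated otherwise, the lemma is applied to a type-preserving action of $G$ on $D$, with $X=\mathcal A(G)$ and $X_\sigma=\mathcal A(G_\sigma)$. Then $D^E$ is the subcomplex fixed by $E$. If a central elementary abelian $\ell$-subgroup $Z$ acts trivially on $D$, the same applies to the posets $\mathcal A(-)_{>Z}$.

### 2.2. Large subcomplexes of buildings

Let $\Delta$ be a finite building of type $(W,S)$, not necessarily thick, in which each chamber has exactly $q_s$ neighbours of type $s$. A non-empty set $\mathcal U$ of chambers is **$\varepsilon$-large** if each $c\in\mathcal U$ has at most $\varepsilon q_s$ neighbours of type $s$ outside $\mathcal U$, for all $s$.

Let $\iota$ be an automorphism of $(W,S)$ with $n$ orbits on $S$. The faces of $\iota$-stable type of the chambers in $\mathcal U$ form a simplicial complex $\Delta(\mathcal U,\iota)$ of dimension $n-1$.

The next lemma is a general position argument, in the spirit of the cones made from random apartments in [LMM]. Special cases with much better bounds appear in [Ab, DGM, GW].

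**Lemma 2.2.** *There is an $\varepsilon>0$, depending only on $W$, such that $\Delta(\mathcal U,\iota)$ is $(n-2)$-connected whenever $\mathcal U$ is $\varepsilon$-large and either $\iota=1$ or all $q_s\geq1/\varepsilon$.*

*Proof.* Let $\delta$ be the Weyl distance and $c\in\mathcal U$. A uniformly random chamber at distance $v$ from $c$ is the end of a random gallery of a fixed reduced type. It therefore lies outside $\mathcal U$ with probability at most $|W|\varepsilon$.

Choose a chamber $o$ uniformly at random, and let $H(c,o)$ be the set of chambers on minimal galleries from $c$ to $o$. Given $\delta(c,o)=w$, this set has one member for each prefix $v$ of $w$, uniformly distributed among the chambers at distance $v$ from $c$. Hence $H(c,o)\not\subseteq\mathcal U$ has probability at most $|W|^2\varepsilon$. If all $q_s\geq1/\varepsilon$, then $\delta(c,o)$ differs from the longest element with probability at most $|W|\varepsilon$.

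Thus, for $\emptyset\neq\Sigma\subseteq\mathcal U$ with $2|W|^2|\Sigma|\varepsilon<1$, there is an $o$ with $H(c,o)\subseteq\mathcal U$ and $\delta(o,c)\in W^\iota$ for all $c\in\Sigma$. Let $\Sigma^+$ consist of the chambers $c'$ in these sets with $\delta(o,c')\in W^\iota$. Then
$$\Sigma\subseteq\Sigma^+\subseteq\mathcal U,\qquad |\Sigma^+|\leq|W||\Sigma|.$$

Order $\Sigma^+$ by distance from $o$. If $\tau$ is a face of $c'\in\Sigma^+$ of $\iota$-stable type, then the projection of $o$ to $\tau$ lies in $\Sigma^+$. So $\tau$ lies in an earlier chamber exactly when its cotype contains a descent of $\delta(o,c')$. The descent set is $\iota$-stable. The order is therefore a shelling of $\Delta(\Sigma^+,\iota)$, and this complex is $(n-2)$-connected.

Fix $c_0\in\mathcal U$ and set $\Sigma_\emptyset=\{c_0\}$. For each simplex $\tau$ of $\Delta(\mathcal U,\iota)$ of dimension at most $n-2$, choose $c_\tau\in\mathcal U$ containing $\tau$ and define inductively
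$$\Sigma_\tau=\Big(\{c_\tau\}\cup\bigcup_{\tau'\subsetneq\tau}\Sigma_{\tau'}\Big)^+ .$$
The sizes of these sets are bounded in terms of $W$, so the construction is possible for small $\varepsilon$. The $(n-2)$-connected complexes $\Delta(\Sigma_\tau,\iota)$ carry both the inclusion of the $(n-2)$-skeleton and the constant map to a vertex of $c_0$. By the carrier lemma [Bj2, Lemma 10.1] these maps are homotopic, which proves the result. ∎

## 3. Labelling centralisers in classical types

### 3.1. Setup

Let $V$ be a vector space over $\mathbb F=\mathbb F_q$, or over $\mathbb F=\mathbb F_{q^2}$ in the hermitian case. It carries either no form or a non-degenerate alternating, hermitian or quadratic form. Quadratic forms are assumed to have non-degenerate polar form. Let $G=I(V)$ be the full isometry group.

Let $\ell\nmid q$ be odd, let $K=\mathbb F(\zeta)$ for a primitive $\ell$-th root of unity $\zeta$, and set $e=[K:\mathbb F]$. Call $\ell$ *linear* in the cases of Theorem 1.2(a) and *unitary* otherwise.

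For unitary $\ell$ one has $|K|=Q^2$ with $\ell\mid Q+1$. The involution of $K$ inverts $\zeta$. Its restriction to $\mathbb F$ is $t\mapsto t^q$ in the hermitian case and the identity otherwise. Let $U$ be the non-degenerate space of dimension $e$, of minus type in the quadratic case, and let $U^m$ be the orthogonal sum of $m$ copies. Define:

| Case | $r(V)$ | $L_m$ | $c$ |
|---|---|---|---|
| no form | $\lfloor\dim V/e\rfloor$ | $\mathrm{GL}_m(K)$ | $e$ |
| form, $\ell$ linear | $\lfloor(\text{Witt index})/e\rfloor$ | $\mathrm{GL}_m(K)$ | $2e$ |
| $\ell$ unitary | largest $m$ with $U^m\hookrightarrow V$ | $\mathrm{GU}_m(Q)$ | $e$ |

Let $E\in\mathcal A(G)$ have fixed space $V_0$. Each non-trivial homogeneous component of $V$ is a $K$-space on which $E$ acts by scalars. The standard description of centralisers [FS, §1] gives the following.

* With no form, denote these components by $V_1,\dots,V_k$.
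* With a form and $\ell$ linear, they are totally singular and occur in dual pairs $V_i,V_i^*$, for $1\leq i\leq k$.
* For $\ell$ unitary, $V=V_0\perp V_1\perp\dots\perp V_k$. For $i\geq1$ the form on $V_i$ is the trace of a hermitian form over $K$. The two forms give the same orthogonal complements of $K$-subspaces, and each non-degenerate $K$-line is isometric to $U$.

Set $m_i=\dim_KV_i$, let $Z_i$ be the scalar subgroup of order $\ell$ in $L_{m_i}$, and put $Z_E=\prod_i Z_i\geq E$. Let $t_s$ be the number of $i$ with $m_i=s$. The next lemma is the labelling of [Br, Sections 3–4], stated for the full isometry group.

**Lemma 3.1.** *One has*
$$\mathrm C_G(E)=I(V_0)\times\prod_{i=1}^kL_{m_i},\qquad r(V)=r(V_0)+\sum_{i=1}^k m_i .$$
*The integers $t_s$ determine $Z_E$ up to conjugacy, and $\mathrm N_G(Z_E)/\mathrm C_G(E)\cong\prod_sC_c\wr\mathfrak S_{t_s}$.*

*Proof.* The centraliser is read off from the decomposition. The formula for $r(V)$ and the conjugacy follow from Witt's theorem. An element normalising $Z_E$ permutes the factors with equal $m_i$. On each factor it can apply any element of $\mathrm{Gal}(K/\mathbb F)$, and it can interchange $V_i$ and $V_i^*$ in the paired case. These operations induce a cyclic group of order $c$ on $Z_i$. ∎

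Suppose that each $L_m$ with $m\leq r=r(V)$ has CM$(m)$. In an induction on $\dim V$, Lemma 3.1 and (Q1) show that every $\mathrm C_G(E)$ has CM$(r)$. To prove CM$(r)$ for $G$, it then remains only to show that $\mathcal A(G)$ is $(r-2)$-connected. This is clear for $r\leq1$.

### 3.2. The number of spheres

Assume $c>1$. Fix a space $V'$ with $r(V')=0$, and let $G_m$ be the isometry group of $V'$ enlarged by $m$ blocks. A block is $\mathbb F^e$, a hyperbolic space of dimension $2e$, or $U$, according to the row of the table. Write $\nu=-\tilde\chi$ for the negative of the reduced Euler characteristic, and set $a_m=\nu(\mathcal A(G_m))$. If $G_m$ has CM$(m)$, the number of spheres is $(-1)^ma_m$.

**Proposition 3.2.** *One has*
$$\sum_{m\geq0}\frac{a_mx^m}{|G_m|}=\Big(\sum_{m\geq0}\frac{x^m}{|G_m|}\Big)\Big(\sum_{m\geq0}\frac{x^m}{|L_m|}\Big)^{-1/c}.$$

*Proof.* Sorting the chains of the cone $\mathcal A(G_m)\cup\{1\}$ by their least member gives $\sum_E\nu(\mathcal A(G_m)_{>E})=1$. A term with $E\neq1$ vanishes unless $E=Z_E$. In that case, projecting to the factors of the centraliser shows that $\mathcal A(G_m)_{>E}$ is homotopy equivalent to the join of $\mathcal A(I(V_0))$ and the $\mathcal A(L_{m_i})_{>Z_i}$. The function $\nu$ is multiplicative on joins.

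Let $b_s$ be the value of $\nu$ on the part of $\mathcal A(L_s)$ strictly above the scalars of order $\ell$, and set $B=\sum_{s\geq1}b_sx^s/|L_s|$. Counting conjugates by Lemma 3.1 gives
$$\sum_m \frac{x^m}{|G_m|}=\exp(B/c)\sum_m \frac{a_mx^m}{|G_m|}.$$
The same count in $L_m$, above its scalars, gives $\sum_m x^m/|L_m|=\exp B$. ∎

## 4. Linear primes

### 4.1. General linear groups

**Proposition 4.1.** *For any finite field $\mathbb F$ of characteristic other than $\ell$, the group $G=\mathrm{GL}(V)$ has CM$(r)$, where $r=r(V)$.*

*Proof.* By (Q3) assume $e\geq2$. Use induction on $n=\dim V$, with $r\geq2$. Let $D$ be the complex of flags of proper non-zero subspaces of dimension divisible by $e$.

Each $G_\sigma$ is a proper parabolic subgroup whose Levi factors have total $\ell$-rank $r$. It has CM$(r)$ by induction, (Q1) and (Q2). Hence $\mathcal E\to D$ is $(r-1)$-connected.

**Case 1: $e\nmid n$.** Here $D$ is $(r-2)$-connected by (P3). Each $D^E$ is contractible, via $A\leq A+[V,E]\geq[V,E]$. Lemma 2.1 gives the result.

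**Case 2: $n=re$.** Now $D^E$ is the proper part of a product. Its factors are the lattices of $K$-subspaces of the $V_i$ and, if $V_0\neq0$, the poset of subspaces of $V_0$ of dimension divisible by $e$. By (P2) and (P3) it is $(r-3)$-connected. So $\mathcal E\to\mathcal A(G)$ is surjective on $\pi_i$ for $i\leq r-2$.

As $D$ is $(r-3)$-connected, so is $\mathcal A(G)$. It remains to show that generators of $\pi_{r-2}(D)$ have lifts to $\mathcal E$ which are null-homotopic in $\mathcal A(G)$.

Put $J=\{e,2e,\dots,(r-1)e\}$ and fix a complete flag $b$. For a facet $\gamma$ of $D$, let $w(\gamma)\in\mathfrak S_n$ be the Weyl distance from $b$ to its projection to $\gamma$. Ordering the facets by the length of $w(\gamma)$ is a shelling [Bj1]. A facet is attached along its whole boundary exactly when every simple reflection $s_j$ with $j\in J$ is a descent of $w(\gamma)$.

For such a $\gamma$, choose an apartment containing $b$ and that projection. Take a corresponding basis $v_1,\dots,v_n$ in which the projection is the standard flag. For $j\in J$ set
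$$A_j=\langle v_1,\dots,v_j\rangle,\qquad A_j'=\langle v_1,\dots,v_{j-1},v_{j+1}\rangle .$$
Since $e\geq2$, the $s_j$ with $j\in J$ commute. The join $O_\gamma$ of the pairs $\{A_j,A_j'\}$ is therefore an $(r-2)$-sphere in $D$ which contains $\gamma$, and whose other facets precede $\gamma$. It follows that the spheres $O_\gamma$ generate $\pi_{r-2}(D)$. For $r=2$ this means that they link all vertices of $D$.

The subspaces
$$C_j=\langle v_j+v_{j+1},\,v_{j+2},\dots,v_n\rangle\qquad(j\in J)$$
form a flag $o$, and $C_j$ is a complement to both $A_j$ and $A'_j$. Thus every facet of $O_\gamma$ is opposite to $o$.

Let $R$ be the unipotent radical of $G_o$, and let $E_0$ be elementary abelian of rank $r$ in the Levi subgroup $G_o\cap G_\gamma$. Set $H=RE_0$. Since $R$ is transitive on the flags opposite to $o$, each simplex $\sigma$ of $O_\gamma$ is fixed by a conjugate of $E_0$ in $H$. By (Q2), $H$ and all these $H_\sigma$ have CM$(r)$.

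By Lemma 2.1(a), the sphere $O_\gamma$ lifts up to homotopy to
$$\{(\sigma,E)\mid\sigma\in O_\gamma,\ E\in\mathcal A(H_\sigma)\}\subseteq\mathcal E .$$
The image of this lift lies in the $(r-2)$-connected poset $\mathcal A(H)$, so it is null-homotopic. ∎

### 4.2. Spaces with a form

**Proposition 4.2.** *If $V$ carries a form and $\ell$ is linear, then $G$ has CM$(r)$, where $r=r(V)$.*

*Proof.* Use induction on $\dim V$. Let $D=D(V)$ be the complex of flags of non-zero totally singular subspaces of dimension divisible by $e$. It is $(r-2)$-connected by (P3). Each $G_\sigma$ has CM$(r)$ by induction, Proposition 4.1, (Q1) and (Q2).

By (P1), $D^E$ is the join of $D(V_0)$ and posets $P_1,\dots,P_k$. Here $P_i$ consists of the pairs $(A,A')\neq(0,0)$ of mutually orthogonal $K$-subspaces of $V_i$ and $V_i^*$.

The upper ideals of $P_i$ given by $A\neq0$ and by $A'\neq0$ are contractible, and they cover $P_i$. Their intersection retracts, by forgetting $A'$, to the building of $\mathrm{GL}_K(V_i)$ up to homotopy. So $P_i$ is a suspension of this building and is $(m_i-2)$-connected. Hence $D^E$ is $(r-2)$-connected, and both parts of Lemma 2.1 apply. ∎

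## 5. Structures associated to unitary primes

Throughout this section $\ell$ is unitary and $q$ is large in terms of $\dim V$.

### 5.1. The groups $L_m$

**Lemma 5.1.** *For $Q$ large in terms of $m$, the poset of proper non-zero non-degenerate subspaces of an $m$-dimensional hermitian space over $\mathbb F_{Q^2}$ is $(m-3)$-connected. If moreover $\ell\mid Q+1$, then $\mathrm{GU}_m(Q)$ has CM$(m)$.*

*Proof.* The first statement is due to [DGM]. It also follows from Lemma 2.2, since a complete flag of non-degenerate subspaces has $Q+1$ degenerate neighbours among the $Q^2$ of each type.

Let $D$ be this poset and $Z$ the scalar subgroup of order $\ell$ in $L=\mathrm{GU}_m(Q)$. Each $\mathcal A(L_\sigma)_{>Z}$ is contractible, as $L_\sigma$ has a larger central elementary abelian subgroup. Each $D^E$ is $(m-3)$-connected by (P2). Lemma 2.1 shows that $\mathcal A(L)_{>Z}$ is $(m-3)$-connected.

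The poset $\mathcal A(L)$ is contractible. The centraliser of a non-scalar $E$ is a product of smaller unitary groups, so induction and (Q1) finish the proof. ∎

### 5.2. The choice of $z$ and of the blocks

Let $r=r(V)\geq2$ and write $V=V_K\perp V'$ with $V_K\cong U^r$. Fix an isometry $z$ of order $\ell$ which is trivial on $V'$ and homogeneous without fixed vectors on $V_K$. Then $V_K$ is a $K$-space with a hermitian form $h$.

Choose an orthogonal $K$-basis of $V_K$, and let $S_i$ be the $K$-span of its first $i$ members. Consider the subsets $I\subseteq\{1,\dots,r\}$, with $r\notin I$ if $V'=0$. The flag $\sigma_I=(S_i)_{i\in I}$ cuts $V$ into mutually orthogonal $z$-stable *blocks*. Its stabiliser $G_I$ is the product of their isometry groups, and $G_\emptyset=G$.

For an $\mathbb F$-subspace $N\leq V$, let $N^K$ be the $K$-span of the orthogonal projection of $N$ to $V_K$. Call $N$ **admissible** if $N^K$ is non-degenerate, possibly zero, and, in the quadratic case, $N$ is not a singular line. A complete flag is admissible if all its members are.

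Every block $B$ has an admissible complete flag. To obtain one, begin with the $\mathbb F$-spans of initial segments of an orthogonal $K$-basis of $B\cap V_K$ and continue arbitrarily. In the quadratic case take the first vector of the flag to be non-singular.

### 5.3. Complexes of partial isometries

Let $B$ be a block of dimension $n$. Equip $B\oplus B$ with the difference of the forms on its two summands. Its totally singular subspaces form a building of type $C_n$, which has thin panels of the last type in the quadratic case. For $N\leq B$ and $g\in I(B)$ set
$$[N,g]=\{(x,gx)\mid x\in B\cap N^\perp\}.$$
This subspace is totally singular and determines $N$. Its *height* is $\dim N$.

Let $\mathcal U(B)$ consist of the chambers $[N_{n-1},g]\subset\dots\subset[N_0,g]$, where $0=N_0\subset\dots\subset N_n=B$ is an admissible flag.

**Lemma 5.2.** *The set $\mathcal U(B)$ is $(4/q)$-large.*

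*Proof.* First replace $[N_j,g]$, where $1\leq j<n$. Write $N_j=N_{j-1}+\langle v\rangle$ and $N_{j+1}=N_j+\langle v'\rangle$. The neighbours correspond to the subspaces $N=N_{j-1}+\langle v'+tv\rangle$ with $t\in\mathbb F$.

The space $A=N_{j+1}^K\cap(N_{j-1}^K)^\perp$ is non-degenerate of $K$-dimension at most two. If this dimension is at most one, then $N^K$ equals $N_{j-1}^K$ or $N_{j+1}^K$ and so is non-degenerate.

Otherwise the projections $u,u'$ of $v,v'$ to $A$ form a basis, and $h(u,u)\neq0$. Then $N^K$ is degenerate exactly when $h(u'+tu,u'+tu)=0$. This is a polynomial equation in $t$ of degree $2$, or of degree $q+1$ in the hermitian case. In the quadratic case with $j=1$, at most two further values of $t$ give a singular line. In all cases the excluded proportion is at most $4/q$.

Now replace $[0,g]$ by another maximal totally singular subspace $\Lambda\supset[N_1,g]$. If $\Lambda\cap(0\oplus B)=0$, then $\Lambda$ is the graph of an isometry and the new chamber lies in $\mathcal U(B)$. Otherwise
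$$\Lambda=[N_1,g]+(0\oplus gN_1).$$
This excludes at most one of $q$ neighbours in the alternating and hermitian cases. It excludes none in the quadratic case, as $N_1$ is non-singular. ∎

Let $\Pi(B)$ be the cone, with apex $[B,g]=0$, over the complex generated by $\mathcal U(B)$. The *lower link* of a vertex is the part of its link spanned by vertices of smaller height. For a vertex $\Lambda$ of height $j$, it is generated by a $(4/q)$-large set of chambers in the rank $j$ building of $\Lambda^\perp/\Lambda$. By Lemma 2.2 it is $(j-2)$-connected.

Let $B_1,\dots,B_b$ be the blocks of $I$. Define $\Pi_I=\prod_i\Pi(B_i)$, triangulated by the chains whose projections are simplices. By taking direct sums, its vertices are written $[N,g]$ with $N=\bigoplus_i(N\cap B_i)$ and $g\in G_I$.

A maximal simplex arises from a shuffle of admissible flags of the blocks. Such a shuffle is admissible, because the blocks are orthogonal and $z$-stable. Hence $\Pi_I\subseteq\Pi_{I'}$ for $I'\subseteq I$. The group $G_I$ acts on $\Pi_I$ by $g'[N,g]=[N,g'g]$.

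Let $Y_I\subseteq\Pi_I$ be the full subcomplex on the vertices of height at most $r-1$.

**Proposition 5.3.** *Each $Y_I$ is $(r-2)$-connected. There is a $G$-equivariant poset map $f:Y_\emptyset\to\mathcal A(G)$ such that $f(Y_I)\subseteq\mathcal A(G_I)$ for all $I$.*

*Proof.* The complex $\Pi_I$ is contractible. The lower link of a vertex of height $j$ is the link of the apex in a product of cones, and so is homeomorphic to the join of the lower links in the factors. By (P1) it is $(j-2)$-connected.

Thus $\Pi_I$ is obtained from $Y_I$ by successively attaching cones over $(r-2)$-connected subcomplexes. This does not change $\pi_i$ for $i\leq r-2$, which proves the first assertion.

For a vertex $[N,g]$ of $Y_\emptyset$ set $A_N=V_K\cap(N^K)^\perp$. This is a non-degenerate $K$-subspace contained in $N^\perp$. It is non-zero, since
$$\dim_KN^K\leq\dim_{\mathbb F}N\leq r-1 .$$
Let $z_N$ act as $z$ on $A_N$ and trivially on $A_N^\perp$. The element $gz_Ng^{-1}$ has order $\ell$ and depends only on $g|_{A_N}$, hence only on the vertex.

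The vertices of a simplex can be written with a common $g$ and nested subspaces $N$. The spaces $A_N$ are then nested, so the elements $gz_Ng^{-1}$ commute. Let $f$ send the simplex to the group they generate. This map is order-preserving and equivariant.

If $N$ is the sum of its intersections with the blocks of $I$, then so is $A_N$, and $z_N\in G_I$. This gives the last assertion. ∎

### 5.4. The induction

Let $D(V)$ be the complex of flags of proper non-zero subspaces of $V$ isometric to some $U^m$.

**Proposition 5.4.** *The group $G$ has CM$(r)$, where $r=r(V)$. If $V\cong U^r$, then $D(V)$ is $(r-3)$-connected.*

*Proof.* Prove both statements together by induction on $\dim V$. By Lemma 5.1 and Section 3.1, it can be assumed that $r\geq2$, and the first statement reduces to the $(r-2)$-connectedness of $\mathcal A(G)$. Put $D=D(V)$.

By Witt's theorem, every simplex of $D$ is $g\sigma_I$ for some $g\in G$ and a unique $I\neq\emptyset$. The blocks of $I$ are proper subspaces, so $G_I$ has CM$(r)$ by induction and (Q1). Therefore $\mathcal E\to D$ is $(r-1)$-connected.

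Let $E\in\mathcal A(G)$. By Witt cancellation, an $E$-stable subspace $A$ is isometric to some $U^m$ exactly when $A\cap V_0$ is isometric to some $U^{m_0}$ and each $A\cap V_i$ with $i\geq1$ is non-degenerate.

If $V'\neq0$, then $D^E$ is contractible via $A\leq A+[V,E]\geq[V,E]$. If $V'=0$, then $V_0\cong U^{r(V_0)}$ and $D^E$ is the proper part of a product. It is $(r-3)$-connected by (P2), Lemma 5.1 and the second statement for $V_0$. In either case $\mathcal E\to\mathcal A(G)$ is $(r-2)$-connected.

For $\sigma=g\sigma_I$ set $Y_\sigma=gY_I$. This is well defined, and it decreases as $\sigma$ increases. Let
$$\mathcal E'=\{(\sigma,y)\mid y\in Y_\sigma\}.$$
By Proposition 5.3 and Lemma 2.1(a), the map $\mathcal E'\to D$ is $(r-1)$-connected. Hence the map $\mathcal E'\to\mathcal E$ given by $(\sigma,y)\mapsto(\sigma,f(y))$ is bijective on $\pi_i$ for $i\leq r-2$.

The composite $\mathcal E'\to\mathcal A(G)$ is therefore surjective on these homotopy groups. However, it factors through the $(r-2)$-connected complex $Y_\emptyset$. Thus $\mathcal A(G)$ is $(r-2)$-connected.

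Finally, $\pi_i(D)\cong\pi_i(\mathcal E)\cong\pi_i(\mathcal A(G))$ for $i\leq r-3$, which proves the second statement. ∎

Propositions 4.1, 4.2 and 5.4 prove Theorem 1.2.

## 6. Exceptional types

Let $G$ be exceptional, including type ${}^3D_4$, with $\ell$ as in Theorem 1.1. The following facts are used; see [GLS, Theorem 4.10.3] and [CE, Chapter 13].

* The $\ell$-rank $r$ is the multiplicity of $\Phi_d$ in the order polynomial of $G$.
* Every $E\in\mathcal A(G)$ lies in a Sylow $d$-torus, and $\mathrm C_{\mathbf G}(E)$ is a $d$-split Levi subgroup.
* For a $d$-split Levi subgroup $\mathbf M$, the elements of order dividing $\ell$ in $Z(\mathbf M)^F$ form a group $Z_{\mathbf M}$. Its rank $t(\mathbf M)$ is the multiplicity of $\Phi_d$ in the order polynomial of $Z^\circ(\mathbf M)$.

### 6.1. The cases $d=1$ and $d=2$

Assume that $d\leq2$ and that $G$ is not of type ${}^3D_4$. For a $d$-split Levi subgroup $\mathbf M$, let $D(\mathbf M)$ be the complex of pairs $(\mathbf P,\mathbf P^-)$ of opposite proper parabolic subgroups of $\mathbf M$ which are both $F$-stable if $d=1$, and are interchanged by $F$ if $d=2$. It has dimension $r-t(\mathbf M)-1$.

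**Lemma 6.1.** *The complex $D(\mathbf M)$ is $(r-t(\mathbf M)-2)$-connected, provided that $q$ is large when $d=2$.*

*Proof.* For $d=1$ this is the sphericity of the complex of opposite pairs in a spherical building [vH].

Let $d=2$. The centraliser of a Sylow $2$-torus of $\mathbf G$ is a maximal torus split by $F^2$, and $\mathbf M$ contains such a torus. So the building $\Delta$ of $\mathbf M^{F^2}$ has all parameters equal to $q^2$. Let $\iota$ be the composite of the actions of $F$ and of opposition on types. Let $\mathcal U$ consist of the chambers $\mathbf B$ opposite to $F(\mathbf B)$.

By the Lang–Steinberg theorem, every $F$-stable Levi subgroup $\mathbf P\cap\mathbf P^-$ has an $F^2$-stable Borel subgroup opposite to its $F$-image. It follows that $\mathcal U\neq\emptyset$ and $D(\mathbf M)=\Delta(\mathcal U,\iota)$.

Take $\mathbf B\in\mathcal U$ and a simple root $\alpha$ of $\mathbf B\cap F(\mathbf B)$. Then $F(x_{-\alpha}(t))=x_{\iota\alpha}(at^q)$ for a constant $a\neq0$. All but one of the $\alpha$-neighbours of $\mathbf B$ are its conjugates by $x_{-\alpha}(t)$ with $t\in\mathbb F_{q^2}^\times$. Such a neighbour lies in $\mathcal U$ exactly when
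$$x_{-\alpha}(-t)\,x_{\iota\alpha}(at^q)\in\mathbf B\,F(\mathbf B).$$
If $\iota\alpha\neq\alpha$, the two factors commute and the condition holds. If $\iota\alpha=\alpha$, a calculation in $\mathrm{SL}_2$ turns it into $at^{q+1}\neq1$. Thus $\mathcal U$ is $((q+2)/q^2)$-large, and Lemma 2.2 applies. ∎

**Proposition 6.2.** *Under the same assumptions, $G$ has CM$(r)$.*

*Proof.* Let $E$ be elementary abelian, possibly trivial, and put $\mathbf M=\mathrm C_{\mathbf G}(E)$. If $E<Z_{\mathbf M}$, then $\mathcal A(G)_{>E}$ is contractible. It therefore suffices to show that $X=\mathcal A(\mathbf M^F)_{>Z_{\mathbf M}}$ is $(r-t(\mathbf M)-2)$-connected.

Apply Lemma 2.1 with $D=D(\mathbf M)$. The stabiliser of a simplex is $\mathbf L^F$ for a $d$-split Levi subgroup $\mathbf L$ with $Z_{\mathbf L}>Z_{\mathbf M}$. So all the posets $X_\sigma$ are contractible.

Realise $D$ by rays of real cocharacters, as in [CLT]. Its points are the rays through cocharacters $\lambda$ of $[\mathbf M,\mathbf M]$ with $F\lambda=(-1)^{d-1}q\lambda$. Such a ray is fixed by $E'\in X$ exactly when it comes from a torus of $\mathbf C=\mathrm C_{\mathbf G}(E')$.

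Splitting $\lambda$ into its components in $[\mathbf C,\mathbf C]$ and $Z^\circ(\mathbf C)$ gives
$$D^{E'}\cong D(\mathbf C)*S^{\,t(\mathbf C)-t(\mathbf M)-1}.$$
By Lemma 6.1, both $D$ and $D^{E'}$ are $(r-t(\mathbf M)-2)$-connected. Lemma 2.1 now gives the result. ∎

### 6.2. The proof of Theorem 1.1

*Proof of Theorem 1.1.* Let $G$ be classical. The Quillen complex is unchanged on passing to a quotient by a central $\ell'$-subgroup or to a normal subgroup of $\ell'$-index. Type $B_n$ in characteristic two is identified with type $C_n$.

Theorem 1.2 thus applies directly, except for $\mathrm{SL}_m(q)$ with $\ell\mid q-1$ and $\mathrm{SU}_m(q)$ with $\ell\mid q+1$. In those cases $\ell\nmid m$. Multiplication by the scalar subgroup $Z$ of order $\ell$ then identifies $\mathcal A(G)$ with $\mathcal A(\mathrm{GL}_m(q))_{>Z}$ or $\mathcal A(\mathrm{GU}_m(q))_{>Z}$, which is Cohen–Macaulay.

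Let $G$ be exceptional. All maximal members of $\mathcal A(G)$ have rank $r$, which settles $r\leq1$. For $r=2$ only connectedness is needed. This is equivalent to the absence of a strongly $\ell$-embedded subgroup [Qu, §5]. By [GLS, Theorem 7.6.1], only finitely many simple groups of Lie type have such a subgroup at a non-defining prime of rank at least two.

If $r\geq3$, the order polynomials show that $G$ is not of type ${}^3D_4$, and that either $d\leq2$ or $(G,d)$ is one of the seven excluded pairs. Proposition 6.2 completes the proof. ∎

**Remark 6.3.** The restriction on $q$ in Theorem 1.2(b) cannot be removed. For $\ell=3$, each non-scalar member of $\mathcal A(\mathrm{GU}_3(2))$ is diagonal in exactly one of the four orthogonal frames. The poset above the scalars therefore has four components, and CM$(3)$ fails.

The bound supplied by Lemma 2.2 is effective but very large. The seven excluded pairs, which have $\ell$-rank three or four, are not decided here, and neither are the primes excluded in Theorem 1.1 beyond what Theorem 1.2 covers.
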